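\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\AF}{\mathrm{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Mp}{\mathrm{Mp}(2d,\R)}
\newcommand{\Sp}{\mathrm{Sp}(2d,\R)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The metaplectic action with arbitrary weights]{The metaplectic action on modulation spaces with arbitrary moderate weights}
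\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a metaplectic operator $\hS$ maps $\M^{p_1,q_1}_{m_1}(\R^d)$ into $\M^{p_2,q_2}_{m_2}(\R^d)$, for all exponents in $(0,\infty]$ and all moderate weights. If $m$ is polynomially moderate, then $\hS$ is bounded on $\M^{p,q}_m(\R^d)$ exactly when $m\circ S\lesssim m$ and either $p=q$ or $S$ is upper block triangular. This removes the hypothesis $m\asymp m\circ S^{-1}$ from a theorem of F\"uhr and Shafkulovska. The criterion remains valid if $\log m(z)=o(\log^2|z|)$, and it fails if $o$ is replaced by $O$. We also identify the matrices $S$ for which some moderate weight makes $\hS$ bounded.
\end{abstract}

\maketitle

\section{Introduction}

Metaplectic operators implement the linear symplectic maps of phase space on the level of functions. The modulation space $\M^{p,q}_m=\M^{p,q}_m(\R^d)$ measures a function by a weighted mixed norm of its phase space representation. A symplectic matrix $S$ interacts with this norm in two ways: it distorts the weight, and it may mix the two variables of integration. We ask when the first effect can make up for the second.

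Cordero, Nicola and Rodino \cite[Sec.~7]{CNR} showed that a metaplectic operator $\hS$ need not be bounded on $\M^{p,q}$ if $p\ne q$. F\"uhr and Shafkulovska \cite[Theorem 3.2]{FS} then proved, for $1\le p,q\le\infty$, that $\hS$ preserves $\M^{p,q}$ if and only if $p=q$ or $S$ is upper block triangular. They transferred this to $\M^{p,q}_m$ for even, polynomially moderate weights satisfying $m\asymp m\circ S^{-1}$ \cite[Theorem 4.6]{FS}. Their paper ends with two questions. One concerns larger classes of weights. The other concerns the case $m\not\asymp m\circ S^{-1}$, in which the decay of the quotient of the weights might restore boundedness.

A partial extension of \cite{FS} to exponents below one is recorded in \cite{CG}, and norm estimates for radial polynomial weights are given in \cite{GRT}. Neyt and Toft \cite{NT} treat fractional Fourier transforms as homeomorphisms between suitably matched general modulation spaces. For Fourier integral operators and products of power weights, Cordero and Nicola \cite{CN} found sufficient conditions with a loss of weight. The recent survey \cite[Theorem 9.6]{CCGR} still presents the weighted result as a conditional transfer statement, and we know of no earlier answer to the two questions.

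\subsection{Contributions}
We answer both questions, and we allow the domain and the target to have different exponents and different weights. Throughout, all exponents lie in $(0,\infty]$, and $\hS\in\Mp$ has the projection
\[
S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\Sp .
\]
Moderate weights need not be even and may grow or decay exponentially. Our first result (see Theorem~\ref{thm:slow}) covers in particular every weight admitted in \cite{FS}, with no assumption relating $m$ to $S$.

\begin{theorem*}
Let $m$ be moderate with $\log m(z)=o(\log^2|z|)$ as $|z|\to\infty$. Then $\hS:\M^{p_1,q_1}_m\to\M^{p_2,q_2}_m$ is well-defined, or equivalently bounded, if and only if $m\circ S\lesssim m$ and
\begin{equation}\label{eq:exponents}
q_1\le q_2,\qquad p_1\le p_2\ \text{ if }\det C=0,\qquad p_1\le q_2\text{ and }q_1\le p_2\ \text{ if }C\neq0 .
\end{equation}
In particular, $\hS$ is bounded on $\M^{p,q}_m$ if and only if $m\circ S\lesssim m$ and either $p=q$ or $C=0$.
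\end{theorem*}

So a slowly growing weight never compensates for the mixing of variables. Faster weights can do so, and the growth condition above is optimal. Let $E^c\subseteq\R^{2d}$ be the real spectral subspace of $S$ belonging to the eigenvalues of modulus one. The next statement is the case of equal exponents in Theorem~\ref{thm:some}.

\begin{theorem*}
Let $p\ne q$. There is a moderate weight $m$ such that $\hS$ is bounded on $\M^{p,q}_m$ if and only if $E^c\cap(\R^d\times\{0\})$ is invariant under $S$. In that case one can choose $m$ with $\log m(z)=O(\log^2|z|)$.
\end{theorem*}

Finally, Theorem~\ref{thm:two} computes the norm of $\hS:\M^{p_1,q_1}_{m_1}\to\M^{p_2,q_2}_{m_2}$, up to constants, for all exponents and all pairs of moderate weights. For equal exponents it reads as follows (Corollary~\ref{cor:equal}). Put $L_1=\R^d\times\{0\}$, $L_2=S^{-1}L_1$ and $L_0=L_1\cap L_2$.

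\begin{theorem*}
Let $m_1,m_2$ be moderate, $w=(m_2\circ S)/m_1$ and $\frac1r=|\frac1p-\frac1q|$. Let $L=L_1$ if $p\ge q$, and $L=L_2$ if $p<q$. Then
\begin{equation}\label{eq:equal}
\|\hS\|_{\M^{p,q}_{m_1}\to\M^{p,q}_{m_2}}\asymp\sup_{z\in\R^{2d}}\Big\|\,y\mapsto\sup_{u\in L_0}w(z+y+u)\Big\|_{L^r(L/L_0)} .
\end{equation}
\end{theorem*}

\subsection{Outline}
Section~\ref{sec:notation} fixes the notation and introduces coordinates adapted to $S$. Section~\ref{sec:two} solves the problem for two weights. Section~\ref{sec:one} turns to a single weight, where the iterates of $S$ become relevant, and ends with examples. An entropy computation is deferred to the appendix.

\section{Basic definitions and notation}\label{sec:notation}

A measurable function $m:\R^{2d}\to(0,\infty)$ is a \emph{moderate weight} if, for some $K>0$,
\begin{equation}\label{eq:moderate}
m(z+z')\le Ke^{K|z'|}m(z),\qquad z,z'\in\R^{2d}.
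\end{equation}
It is \emph{polynomially moderate} if $e^{K|z'|}$ can be replaced by $(1+|z'|)^K$. Quotients of moderate weights, and their compositions with linear maps, are moderate. Implied constants may depend on $d$, on $S$, on the exponents, on the constants in \eqref{eq:moderate} and on the basis chosen in Section~\ref{sec:coordinates}. The norm of an operator that is not well-defined and bounded is $\infty$.

For $z=(x,\omega)$ let $\rho(z)f(\tau)=e^{2\pi i\omega\cdot(\tau-x/2)}f(\tau-x)$. The ambiguity function is $\AF(f,g)(z)=\langle f,\rho(z)g\rangle$. We fix the window $g(\tau)=2^{d/4}e^{-\pi|\tau|^2}$, for which
\begin{equation}\label{eq:gauss}
|\langle\rho(z')g,\rho(z)g\rangle|=e^{-\pi|z-z'|^2/2}.
\end{equation}
Let $\Sigma_1$ be the Gelfand--Shilov space of functions which, together with their Fourier transforms, decay faster than every exponential. Write $\|F\|_{p,q}=\|\omega\mapsto\|F(\cdot,\omega)\|_{L^p}\|_{L^q}$. The modulation space $\M^{p,q}_m$ consists of the $f\in\Sigma_1'$ with
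\[
\|f\|_{\M^{p,q}_m}=\|m\,\AF(f,g)\|_{p,q}<\infty .
\]

\begin{proposition}[\cite{GS,Toft}]\label{prop:basic}
For every moderate $m$, the space $\M^{p,q}_m$ is a quasi-Banach space. Every nonzero window in $\Sigma_1$ defines the same space, with an equivalent quasi-norm. If $m$ is polynomially moderate, then $\M^{p,q}_m\subseteq\mathcal S'(\R^d)$.
\end{proposition}

We say ``norm'' also for quasi-norms. In $\|c\|_{\ell^q_j\ell^p_i}$ the $\ell^p$-norm in $i$ is taken first. We put
\[
\theta=\min\{1,p_1,q_1,p_2,q_2\},
\]
so that the $\theta$-th power of any mixed norm with these exponents is subadditive. For sequence spaces $X,Y$ on the same index set, $\|u\|_{X\to Y}=\sup\{\|uc\|_Y:\|c\|_X\le1\}$ is the norm of \emph{pointwise multiplication} by $u$. H\"older's inequality and its converse give
\begin{equation}\label{eq:holder}
\|u\|_{\ell^{r_1}\to\ell^{r_2}}=\|u\|_{\ell^r},\qquad \tfrac1r=\big(\tfrac1{r_2}-\tfrac1{r_1}\big)_+ .
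\end{equation}
This rule also applies blockwise. If $X$ is an $\ell^{r_1}$-sum and $Y$ is an $\ell^{r_2}$-sum over the same partition of the index set, then $\|u\|_{X\to Y}$ is the $\ell^r$-norm of the multiplier norms on the blocks. Four exponents of this kind will occur:
\[
\tfrac1a=\big(\tfrac1{p_2}-\tfrac1{p_1}\big)_+,\quad
\tfrac1b=\big(\tfrac1{q_2}-\tfrac1{q_1}\big)_+,\quad
\tfrac1s=\big(\tfrac1{q_2}-\tfrac1{p_1}\big)_+,\quad
\tfrac1t=\big(\tfrac1{p_2}-\tfrac1{q_1}\big)_+ .
\]

\subsection{The metaplectic group and adapted coordinates}\label{sec:coordinates}
The operator $\hS$ is unitary on $L^2(\R^d)$ and satisfies $\hS\rho(z)\hS^{-1}=\rho(Sz)$; see \cite[Chapter 9]{Gr}. It acts as an automorphism of $\Sigma_1$ and of $\Sigma_1'$, and
\begin{equation}\label{eq:covariance}
\AF(\hS f,\hS g)=\AF(f,g)\circ S^{-1}.
\end{equation}

Let $k=\rank C$. The space $L_0=L_1\cap L_2=\ker C\times\{0\}$ has dimension $d-k$. Choose subspaces $V_1,V_2,V_3$ with
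\[
L_1=L_0\oplus V_1,\qquad L_2=L_0\oplus V_2,\qquad \R^{2d}=L_0\oplus V_1\oplus V_2\oplus V_3,
\]
and choose a basis in each of the four summands. The resulting \emph{adapted basis} spans a lattice $\Lambda$, with half-open fundamental parallelepiped $Q\ni0$. We identify $\lambda\in\Lambda$ with its coordinates
\[
(h,i,j,l)\in\Z^{d-k}\times\Z^k\times\Z^k\times\Z^{d-k},
\]
where $\Z^0$ is a single point. Thus $L_1=\{j=0,\,l=0\}$ and $L_2=\{i=0,\,l=0\}$. Define sequence spaces $X_1,X_2$ on $\Lambda$ by
\[
\|c\|_{X_1}=\|c\|_{\ell^{q_1}_{(j,l)}\ell^{p_1}_{(h,i)}},\qquad
\|c\|_{X_2}=\|c\|_{\ell^{q_2}_{(i,l)}\ell^{p_2}_{(h,j)}} .
\]
In $X_\nu$ one takes the $\ell^{p_\nu}$-norm on each coset of $L_\nu$, and then the $\ell^{q_\nu}$-norm over the cosets. The step function $c^\flat=\sum_\lambda c(\lambda)\one_{\lambda+Q}$ satisfies
\begin{equation}\label{eq:step}
\|c^\flat\|_{p_1,q_1}\asymp\|c\|_{X_1},\qquad \|c^\flat\circ S^{-1}\|_{p_2,q_2}\asymp\|c\|_{X_2}.
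\end{equation}
Indeed, let $T_1$ and $T_2$ have the basis vectors as columns, in the orders $(h,i,j,l)$ and $(h,j,i,l)$. Then $T_1$ and $ST_2$ are upper block triangular, and such a change of variables multiplies $\|\cdot\|_{p,q}$ by a constant.

\section{The metaplectic action from $\M^{p_1,q_1}_{m_1}$ to $\M^{p_2,q_2}_{m_2}$}\label{sec:two}

Let $I,J$ be countable sets and let $W:I\times J\to[0,\infty)$ be a matrix, with rows indexed by $i$ and columns by $j$. We define $\cN(W)\in[0,\infty]$ in four ranges of exponents, which are disjoint and exhaust all possibilities.

\begin{enumerate}[(I)]
\item Suppose $q_1\le q_2$, and at least one of $p_1\le q_2$, $q_1\le p_2$ holds. Then
\[
\cN(W)=\max\big\{\|W\|_{\ell^\infty_j\ell^s_i},\ \|W\|_{\ell^\infty_i\ell^t_j}\big\}.
\]
\item Suppose $p_2<q_1\le q_2<p_1$. Define $1<r_1\le r_2<\infty$ by $\frac1{r_\nu}=a(\frac1{q_\nu}-\frac1{p_1})$. Then $\cN(W)^a$ is the norm of the matrix operator
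\[
\ell^{r_1}(J)\to\ell^{r_2}(I),\qquad \eta\mapsto\Big(\sum_jW(i,j)^a\eta_j\Big)_i .
\]
\item Suppose $q_2<q_1$ and $\max\{p_2,q_2\}>\min\{p_1,q_1\}$. Then
\[
\cN(W)=\sup_{(J_i)}\Big\|\big(\|W(i,\cdot)\|_{\ell^t(J_i)}\big)_i\Big\|_{\ell^b}
+\sup_{(I_j)}\Big\|\big(\|W(\cdot,j)\|_{\ell^s(I_j)}\big)_j\Big\|_{\ell^b},
\]
where $(J_i)_{i\in I}$ and $(I_j)_{j\in J}$ run through the families of pairwise disjoint, possibly empty, subsets of $J$ and of $I$.
\item Suppose $q_2<q_1$ and $\max\{p_2,q_2\}\le r_0:=\min\{p_1,q_1\}$. Put $\frac1{a_\nu}=|\frac1{p_\nu}-\frac1{r_0}|$ and $\frac1{b_\nu}=|\frac1{q_\nu}-\frac1{r_0}|$. Then
\[
\cN(W)=\inf\big\{\|U\|_{\ell^{b_1}_j\ell^{a_1}_i}\|V\|_{\ell^{b_2}_i\ell^{a_2}_j}:\ U,V\ge0,\ W=UV\text{ entrywise}\big\}.
\]
\end{enumerate}
If a matrix has an infinite entry, we put $\cN(W)=\infty$. The main result of this section is the following.

\begin{theorem}\label{thm:two}
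Let $m_1,m_2$ be moderate, and put
\[
w=\frac{m_2\circ S}{m_1},\qquad W_l(i,j)=\|w(\cdot,i,j,l)\|_{\ell^a(\Z^{d-k})}.
\]
The following are equivalent:
\begin{enumerate}[(a)]
\item $\hS$ maps $\M^{p_1,q_1}_{m_1}$ into $\M^{p_2,q_2}_{m_2}$.
\item $\hS:\M^{p_1,q_1}_{m_1}\to\M^{p_2,q_2}_{m_2}$ is bounded.
\item The sequence $(\cN(W_l))_l$ belongs to $\ell^b(\Z^{d-k})$.
\end{enumerate}
The operator norm is comparable to the $\ell^b$-norm of this sequence.
\end{theorem}

\begin{corollary}\label{cor:equal}
Formula \eqref{eq:equal} holds for all $p,q\in(0,\infty]$ and all moderate $m_1,m_2$.
\end{corollary}

\begin{proof}
We are in range (I), with $a=b=\infty$. If $p\ge q$, then $(s,t)=(r,\infty)$, and the theorem gives $\sup_{j,l}\|\sup_hw\|_{\ell^r_i}$. If $p<q$, it gives $\sup_{i,l}\|\sup_hw\|_{\ell^r_j}$. Since $w$ is moderate, the discrete variables may be replaced by continuous ones.
\end{proof}

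The proof of the theorem has two parts. We first replace $\hS$ by a multiplier of sequence spaces, and then compute the norm of that multiplier. The first step follows the principle of Feichtinger and Gr\"ochenig \cite{FG} that inclusions of coorbit spaces are decided by their sequence spaces. The choice of signs in our proof is the one from Bang's solution of the plank problem \cite{Bang}.

\begin{proposition}\label{prop:reduction}
Statements (a) and (b) of Theorem~\ref{thm:two} are equivalent. For every adapted basis,
\[
\|\hS\|_{\M^{p_1,q_1}_{m_1}\to\M^{p_2,q_2}_{m_2}}\asymp\|w\|_{X_1\to X_2}.
\]
\end{proposition}

\begin{proof}
For $f\in\Sigma_1'$ put $F=|\AF(f,g)|$ and $F^\#(\lambda)=\sup_{\lambda+Q}F$. We claim that
\begin{equation}\label{eq:discrete}
\|f\|_{\M^{p_1,q_1}_{m_1}}\asymp\|m_1F^\#\|_{X_1},\qquad
\|\hS f\|_{\M^{p_2,q_2}_{m_2}}\asymp\|wm_1F^\#\|_{X_2}.
\end{equation}
By Proposition~\ref{prop:basic} and \eqref{eq:covariance}, the left-hand sides are comparable to $\|m_1F\|_{p_1,q_1}$ and $\|(wm_1F)\circ S^{-1}\|_{p_2,q_2}$. The function $e^{\pi|z|^2/2}F(z)$ is the modulus of an entire function of $x-i\omega$, the Bargmann transform of $f$. Its $\theta$-th power is therefore subharmonic. Applying the mean value inequality at the origin to $\rho(-z)f$ gives $F(z)^\theta\lesssim\int_{|\zeta|\le1}F(z+\zeta)^\theta\,d\zeta$. Hence, for moderate $m$ and $R=1+\operatorname{diam}Q$,
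\[
(mF)(z)^\theta\lesssim(mF^\#)^\flat(z)^\theta\lesssim\int_{|\zeta|\le R}(mF)(z+\zeta)^\theta\,d\zeta .
\]
Now \eqref{eq:discrete} follows from \eqref{eq:step} and Minkowski's integral inequality in $L^{p_\nu/\theta,q_\nu/\theta}$.

Suppose $f_n\to f$ in the domain and $\hS f_n\to\hS\tilde f$ in the target. By \eqref{eq:discrete}, $\AF(f_n,g)$ converges pointwise both to $\AF(f,g)$ and to $\AF(\tilde f,g)$, so $f=\tilde f$. The closed graph theorem gives (a)$\Leftrightarrow$(b). The bound $\|\hS\|\lesssim\|w\|_{X_1\to X_2}$ is immediate from \eqref{eq:discrete}.

For the opposite bound it suffices, by monotone convergence, to test $w$ on finitely supported sequences $c\ge0$. Put $\alpha_\lambda=c(\lambda)/m_1(\lambda)$, and choose signs $\varepsilon_\lambda=\pm1$ that maximize the $L^2$-norm of
\[
f=\sum_\lambda\varepsilon_\lambda\alpha_\lambda\rho(\lambda)g .
\]
Changing one sign does not increase this norm, which means that $\alpha_\lambda^2\le\varepsilon_\lambda\alpha_\lambda\operatorname{Re}\langle f,\rho(\lambda)g\rangle$. Thus $F(\lambda)\ge\alpha_\lambda$. Together with \eqref{eq:moderate} and \eqref{eq:gauss}, this yields
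\[
c(\lambda)\le m_1(\lambda)F^\#(\lambda)\lesssim\sum_{\lambda'\in\Lambda}e^{-|\lambda'|^2}c(\lambda-\lambda').
\]
As $\|\cdot\|_{X_1}^\theta$ is subadditive and translation invariant, \eqref{eq:discrete} shows that $\|f\|_{\M^{p_1,q_1}_{m_1}}\lesssim\|c\|_{X_1}$ and $\|wc\|_{X_2}\lesssim\|\hS f\|_{\M^{p_2,q_2}_{m_2}}$.
\end{proof}

The index $h$ is innermost in both $X_1$ and $X_2$, and $l$ is outermost in both. Apply \eqref{eq:holder} in $h$ for each fixed $(i,j,l)$, and then blockwise in $l$. For any $w:\Lambda\to[0,\infty)$ this gives
\begin{equation}\label{eq:peel}
\|w\|_{X_1\to X_2}=\big\|(N(W_l))_l\big\|_{\ell^b},
\end{equation}
where
\[
N(W)=\|W\|_{Y_1\to Y_2},\qquad Y_1=\ell^{q_1}_j\ell^{p_1}_i,\qquad Y_2=\ell^{q_2}_i\ell^{p_2}_j .
\]
We are left with multipliers between mixed norms taken in opposite orders. For matrices of product form, this is an instance of the inclusion problem studied by Grey and Sinnamon \cite{GrS}. We need general matrices, and Theorem~\ref{thm:two} follows from Proposition~\ref{prop:reduction}, \eqref{eq:peel} and the next result.

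\begin{theorem}\label{thm:matrix}
In the ranges (I), (II) and (IV) we have $N(W)=\cN(W)$. In range (III) we have $N(W)\asymp\cN(W)$, with constants depending only on the exponents.
\end{theorem}

Two parts of this theorem have classical models. Range (IV) is a factorization through $\ell^{r_0}$ of the kind known for convex and concave lattices \cite{Reisner,Schep}. The sampling step in range (III) parallels the fact that $(q,p)$-summing operators on $C(K)$ do not depend on $p<q$; see \cite{Pisier}. We give direct proofs.

We use the duality between norms and entropies, familiar from Brascamp--Lieb inequalities \cite{CCE}. Let $I,J$ be finite. For a probability distribution $\mu$ on $I\times J$, let $\mu_I,\mu_J$ be its marginals, let $H(\mu)=-\sum\mu\log\mu$, and let $\langle\mu,u\rangle=\sum_{\supp\mu}\mu u$. Put
\[
\Phi^J_{p,q}(\mu)=\tfrac1p\big(H(\mu)-H(\mu_J)\big)+\tfrac1qH(\mu_J),
\]
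and define $\Phi^I_{p,q}$ likewise. These functions are continuous and concave, because entropy and conditional entropy are. For $c\ge0$, $c\neq0$,
\begin{equation}\label{eq:gibbs}
\log\|c\|_{\ell^q_j\ell^p_i}=\max_\mu\big(\langle\mu,\log c\rangle+\Phi^J_{p,q}(\mu)\big).
\end{equation}
For a strictly positive matrix $W$ put
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi(\mu)&=\langle\mu,\log W\rangle+\Phi^I_{p_2,q_2}(\mu)-\Phi^J_{p_1,q_1}(\mu)\\
&=\langle\mu,\log W\rangle+\big(\tfrac1{p_2}-\tfrac1{p_1}\big)H(\mu)+\big(\tfrac1{q_2}-\tfrac1{p_2}\big)H(\mu_I)+\big(\tfrac1{p_1}-\tfrac1{q_1}\big)H(\mu_J).
\end{split}
\end{equation}
Then
\begin{equation}\label{eq:entropy}
\log N(W)=\max_\mu\Psi(\mu),\qquad \Psi(\mu)\le\log N(W\one_{\supp\mu})\quad\text{for every }\mu .
\end{equation}
Equations \eqref{eq:gibbs} and \eqref{eq:entropy} are verified in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
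\textbf{Range (I).}
Testing on one row or one column and using \eqref{eq:holder} gives $N\ge\cN$. Since $q_1\le q_2$, Minkowski's inequality gives $\|c\|_{\ell^{q_2}_i\ell^{q_1}_j}\le\|c\|_{\ell^{q_1}_j\ell^{q_2}_i}$. If $p_1\le q_2$, it follows that
\[
\|Wc\|_{Y_2}\le\|W\|_{\ell^\infty_i\ell^t_j}\|c\|_{\ell^{q_2}_i\ell^{q_1}_j}\le\|W\|_{\ell^\infty_i\ell^t_j}\|c\|_{Y_1}.
\]
If $q_1\le p_2$, it follows that
\[
\|Wc\|_{Y_2}\le\|Wc\|_{\ell^{q_1}_j\ell^{q_2}_i}\le\|W\|_{\ell^\infty_j\ell^s_i}\|c\|_{Y_1}.
\]

\textbf{Range (II).}
With $r_2'$ the conjugate exponent, we have $\frac1{ar_1}=\frac1{q_1}-\frac1{p_1}$ and $\frac1{ar_2'}=\frac1{p_2}-\frac1{q_2}$. The unit ball of $Y_1$ consists of the products $c(i,j)=\eta_jc'(i,j)$ with $\eta\ge0$, $\|\eta\|_{\ell^{ar_1}}\le1$ and $\|c'\|_{\ell^{p_1}}\le1$. One inclusion is H\"older's inequality, and for the other one takes $\eta_j=\|c(\cdot,j)\|_{\ell^{p_1}}^{1-q_1/p_1}$. By \eqref{eq:holder}, the $Y_2$-norm of a matrix $G$ is the supremum of $\|\xi_iG(i,j)\|_{\ell^{p_2}(I\times J)}$ over $\xi\ge0$ with $\|\xi\|_{\ell^{ar_2'}}\le1$. Taking the supremum over $c'$ first, we obtain
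\[
N(W)^a=\sup_{\xi,\eta}\sum_{i,j}\xi_i^aW(i,j)^a\eta_j^a=\cN(W)^a .
\]

\textbf{Range (III).}
Both $N$ and $\cN$ are suprema of their values on finite submatrices, where they are continuous in the entries. So we may assume that $I,J$ are finite and $W>0$.

Call $G\subseteq I\times J$ a \emph{packing} if it meets every column at most once, or if it meets every row at most once. In the first case $G=\bigcup_i\{i\}\times J_i$ with disjoint $J_i$, and the $Y_1$-norm of sequences supported in $G$ is the $\ell^{q_1}_i\ell^{q_1}_j$-norm. In the second case $G=\bigcup_jI_j\times\{j\}$ with disjoint $I_j$, and the $Y_2$-norm is the $\ell^{q_2}_j\ell^{q_2}_i$-norm. By \eqref{eq:holder}, $N(W\one_G)$ is precisely the corresponding expression in the definition of $\cN(W)$. Hence $\cN(W)\le2N(W)$, and
\begin{equation}\label{eq:packing}
N(W\one_G)\le\cN(W)\qquad\text{for every packing }G.
\end{equation}
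To prove $N\lesssim\cN$ we distinguish three cases, which cover range (III).

\emph{Case 1: $p_1\le p_2$.}
Take a maximizer of $\Psi$, and consider the polytope of all distributions with the same two marginals. By \eqref{eq:Psi}, $\Psi$ is convex on this polytope, so some extreme point $\mu$ is also a maximizer. Regard $\supp\mu$ as the edge set of a bipartite graph on $I\sqcup J$. This graph has no cycle, since otherwise adding and subtracting a small mass alternately along the cycle would exhibit $\mu$ as a midpoint.

Choose a root in every component. Each edge then joins a vertex to its unique parent. The edges whose child lies in $J$ form a packing, and so do the edges whose child lies in $I$. By \eqref{eq:entropy} and \eqref{eq:packing},
\[
N(W)^\theta\le N(W\one_{\supp\mu})^\theta\le2\,\cN(W)^\theta .
\]

\emph{Case 2: $p_2<p_1<q_2$.}
Note that $q_2<\infty$. Let $\eta\ge0$ satisfy $\|\eta\|_{\ell^{q_1}(J)}\le1$, and let $G$ meet every column at most $n$ times. Select each $i\in I$ independently with probability $1/(2n)$. Let $G'$ consist of those $(i,j)\in G$ for which $i$ is selected and no other $i'$ with $(i',j)\in G$ is selected. Then $G'$ is a packing and $\|\eta\one_{G'}\|_{Y_1}\le1$. Given that $i$ is selected, each $(i,j)\in G$ belongs to $G'$ with probability at least $1/2$. Since $q_2/p_2>1$, \eqref{eq:packing} and Jensen's inequality give
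\[
\cN(W)^{q_2}\ge\mathbb E\,\|W\eta\one_{G'}\|_{Y_2}^{q_2}
\ge\frac1{2n}\sum_i\Big(\frac12\sum_{j:\,(i,j)\in G}W(i,j)^{p_2}\eta_j^{p_2}\Big)^{q_2/p_2}.
\]
Thus $\|W\eta\one_G\|_{Y_2}\lesssim n^{1/q_2}\cN(W)$.

Now let $\|c\|_{Y_1}\le1$ and $\eta_j=\|c(\cdot,j)\|_{\ell^{p_1}}$. Order each column of $|c|$ decreasingly. For $n=1,2,4,\dots$ let $G_n$ be the set of positions whose rank in their column lies in $[n,2n)$. Then $G_n$ meets every column at most $n$ times, and $|c(i,j)|\le n^{-1/p_1}\eta_j$ on $G_n$. Therefore
\[
\|Wc\|_{Y_2}^\theta\lesssim\cN(W)^\theta\sum_{n=1,2,4,\dots}n^{\theta(1/q_2-1/p_1)}\lesssim\cN(W)^\theta .
\]

\emph{Case 3: $q_1<p_2<p_1$.}
Transpose $W$, and pass to the exponents given by
\[
\big(\tfrac1{\tilde p_1},\tfrac1{\tilde q_1},\tfrac1{\tilde p_2},\tfrac1{\tilde q_2}\big)
=\big(\tfrac1\theta-\tfrac1{p_2},\ \tfrac1\theta-\tfrac1{q_2},\ \tfrac1\theta-\tfrac1{p_1},\ \tfrac1\theta-\tfrac1{q_1}\big).
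\]
By \eqref{eq:Psi} and \eqref{eq:entropy}, this does not change $N$. It fixes $b$ and interchanges $s$ and $t$, so it does not change $\cN$ either. The new exponents satisfy $\tilde p_2<\tilde p_1<\tilde q_2<\tilde q_1$, which is Case~2.

\textbf{Range (IV).}
By \eqref{eq:holder}, the two norms in the definition of $\cN$ are $\|U\|_{Y_1\to\ell^{r_0}}$ and $\|V\|_{\ell^{r_0}\to Y_2}$. Hence $N\le\cN$. For the converse, first let $I,J$ be finite and $W>0$. Writing $U=e^u$ and $V=We^{-u}$, we obtain from \eqref{eq:gibbs}
\[
\log\cN(W)=\inf_u\max_{\mu,\mu'}\Big(\langle\mu-\mu',u\rangle+\langle\mu',\log W\rangle+\Phi^J_{a_1,b_1}(\mu)+\Phi^I_{a_2,b_2}(\mu')\Big).
\]
The expression is affine in $u$, and it is continuous and concave on the compact convex set of pairs $(\mu,\mu')$. By the minimax theorem \cite{Sion}, the infimum and the maximum may be interchanged. The infimum over $u$ is $-\infty$ unless $\mu=\mu'$. Since $\Phi^J_{a_1,b_1}=H/r_0-\Phi^J_{p_1,q_1}$ and $\Phi^I_{a_2,b_2}=\Phi^I_{p_2,q_2}-H/r_0$, the result is $\max\Psi=\log N(W)$.

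For general $W$ with $N(W)<\infty$, exhaust $I\times J$ by finite rectangles. On the $n$-th rectangle, factor $W+\varepsilon_n=U_nV_n$, with $0<\varepsilon_n<1/n$ so small that $U_n$ can be taken of norm one and $V_n$ of norm at most $N(W)+1/n$. The entries are bounded by these norms, so $U_n$ and $V_n$ converge entrywise along a subsequence. Fatou's lemma gives $\cN(W)\le N(W)$.
\end{proof}

\section{Spaces with a common weight}\label{sec:one}

We now take $m_1=m_2=m$, so that $w=(m\circ S)/m$. For $v\in\R^{2d}\setminus\{0\}$ and $\nu=1,2$ put
\[
e_\nu(v)=\begin{cases}p_\nu,&v\in L_\nu,\\ q_\nu,&v\notin L_\nu.\end{cases}
\]
We call $v$ an \emph{obstruction} if $e_1(v)>e_2(v)$. There are always vectors outside $L_1\cup L_2$. The space $L_0$ is nontrivial exactly when $\det C=0$, and the sets $L_1\setminus L_2$ and $L_2\setminus L_1$ are nonempty exactly when $C\ne0$. Hence \eqref{eq:exponents} says precisely that there is no obstruction. We write $\B_R$ for the ball of radius $R$ about the origin.

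\begin{theorem}\label{thm:slow}
Let $m$ be a moderate weight with
\begin{equation}\label{eq:slow}
\liminf_{R\to\infty}\ (\log R)^{-2}\sup_{\B_R}|\log m|=0 .
\end{equation}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\hS$ maps $\M^{p_1,q_1}_m$ into $\M^{p_2,q_2}_m$.
\item $\hS:\M^{p_1,q_1}_m\to\M^{p_2,q_2}_m$ is bounded.
\item $m\circ S\lesssim m$, and \eqref{eq:exponents} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:some}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\hS:\M^{p_1,q_1}_m\to\M^{p_2,q_2}_m$ is bounded for some moderate weight $m$.
\item This holds for some even moderate weight with $|\log m(z)|\lesssim\log^2(e+|z|)$.
\item $E^c$ contains no obstruction.
\end{enumerate}
If $p_1=p_2\ne q_1=q_2$, then (c) holds if and only if $E^c\cap L_1$ is invariant under $S$.
\end{theorem}

Both proofs start from the next two lemmas. The first shows that an obstruction forces $w$ to decay along every line parallel to it. The second shows that no decay is needed in the absence of obstructions.

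\begin{lemma}\label{lem:line}
Suppose $\hS:\M^{p_1,q_1}_m\to\M^{p_2,q_2}_m$ is bounded. Then $w$ is bounded. If $v$ is an obstruction and $\frac1r=\frac1{e_2(v)}-\frac1{e_1(v)}$, then
\begin{equation}\label{eq:line}
\sup_{z\in\R^{2d}}\int_\R w(z+\tau v)^r\,d\tau<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reduction}, $w(\lambda)\le\|w\|_{X_1\to X_2}<\infty$ on $\Lambda$. As $w$ is moderate, it is bounded.

Decompose $v$ according to $L_0\oplus V_1\oplus V_2\oplus V_3$, and choose an adapted basis containing its nonzero components. Then $v\in\Lambda$. The points of $\lambda+\Z v$ lie in one coset of $L_\nu$ if $v\in L_\nu$, and in distinct cosets otherwise. On sequences supported in $\lambda+\Z v$, the norm of $X_\nu$ is therefore that of $\ell^{e_\nu(v)}$. By \eqref{eq:holder}, $\sum_nw(\lambda+nv)^r\le\|w\|^r_{X_1\to X_2}$ for every $\lambda\in\Lambda$. Moderateness turns this into \eqref{eq:line}.
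\end{proof}

\begin{lemma}\label{lem:free}
Let $\Gamma\subseteq\Lambda$, and suppose that no difference of two distinct points of $\Gamma$ is an obstruction. Then $\|\one_\Gamma\|_{X_1\to X_2}\le1$.
\end{lemma}

\begin{proof}
We use \eqref{eq:peel} with $\one_\Gamma$ in place of $w$. If $a<\infty$, the nonzero vectors of $L_0$ are obstructions, so $\Gamma$ has at most one point with given $(i,j,l)$. Hence the entries of $W_l$ are $0$ or $1$, whatever the value of $a$. If $s<\infty$, the vectors of $L_1\setminus L_2$ are obstructions, so every column of $W_l$ has at most one nonzero entry. If $t<\infty$, the same holds for the rows. In all cases,
\begin{equation}\label{eq:rows}
\|W_l\|_{\ell^\infty_j\ell^s_i}\le1,\qquad\|W_l\|_{\ell^\infty_i\ell^t_j}\le1 .
\end{equation}

Let $q_1\le q_2$. Then $b=\infty$, and we need $N(W_l)\le1$. If $s$ or $t$ is infinite, we are in range (I) and \eqref{eq:rows} suffices. If both are finite, then $Y_1$ and $Y_2$ restrict to $\ell^{q_1}$ and $\ell^{q_2}$ on the support of $W_l$, and again $N(W_l)\le1$.

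Let $q_1>q_2$. Every vector outside $L_1\cup L_2$ is now an obstruction. So any two points of $\Gamma$ have the same $l$, and also the same $i$ or the same $j$. Hence at most one $W_l$ is nonzero, and it is supported in a single row or a single column. The claim follows from \eqref{eq:holder} and \eqref{eq:rows}.
\end{proof}

\subsection{Weights of slow growth}
Condition \eqref{eq:line} implies that, on average over $\B_R$, one application of $S$ lowers $\log m$ by a multiple of $\log R$. The proof of Theorem~\ref{thm:slow} rests on the observation that this can be repeated about $\log R$ times.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Proposition~\ref{prop:reduction} gives (a)$\Leftrightarrow$(b). Together with Lemma~\ref{lem:free} for $\Gamma=\Lambda$, it also gives (c)$\Rightarrow$(b).

Assume (b). Lemma~\ref{lem:line} gives $m\circ S\lesssim m$. Suppose that there is an obstruction. By \eqref{eq:line} and Fubini's theorem,
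\[
\int_{\B_R}w(z)^r\,dz\lesssim R^{2d-1},\qquad R>0 .
\]
Put $\beta=\max\{2,\|S\|\}$, and for large $R$ consider
\[
\alpha_n=\frac1{|\B_R|}\int_{\B_R}\log m(S^nz)\,dz,\qquad n\ge0 .
\]
The set $S^n\B_R$ has the same volume as $\B_R$ and lies in $\B_{\beta^nR}$. Jensen's inequality gives, with $K$ independent of $n$ and $R$,
\[
r(\alpha_{n+1}-\alpha_n)=\frac1{|\B_R|}\int_{S^n\B_R}\log(w^r)
\le\log\Big(\frac1{|\B_R|}\int_{\B_{\beta^nR}}w^r\Big)\le\log\frac{K\beta^{2dn}}R .
\]
Let $n_R=\lfloor\log R/(4d\log\beta)\rfloor$. For $n\le n_R$ we have $\beta^{2dn}\le R^{1/2}$, so the right-hand side is at most $-\frac14\log R$ once $R$ is large. Summing over $n<n_R$ and using $\beta^{n_R}R\le R^2$, we find
\[
2\sup_{\B_{R^2}}|\log m|\ge\alpha_0-\alpha_{n_R}\ge\frac{n_R\log R}{4r}\gtrsim\log^2R
\]
for all large $R$. This contradicts \eqref{eq:slow}.
\end{proof}

\subsection{Compensating weights}
On $E^c$, no moderate weight can produce the decay \eqref{eq:line}. This is the content of the following lemma.

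\begin{lemma}\label{lem:centre}
Let $E$ be a finite-dimensional real normed space, and let $T:E\to E$ be linear with all eigenvalues of modulus one. For every $v\in E$ and every Lipschitz function $\phi:E\to\R$,
\[
\sup_{z\in E}\int_\R\exp\big((\phi\circ T-\phi)(z+\tau v)\big)\,d\tau=\infty .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim E$, allowing $v=0$. For $E=\{0\}$ the integrand equals one. Let $E\ne\{0\}$, and suppose that the supremum is some $K<\infty$. Call a Lipschitz function \emph{admissible} if its supremum is at most $K$. The admissible functions form a convex set which is invariant under $\phi\mapsto\phi(-\,\cdot)$. So we may assume that $\phi$ is even.

Let $F\neq\{0\}$ be a minimal $T$-invariant subspace. It is a line on which $T=\pm1$, or a plane on which $T$ is conjugate to a rotation. Hence $T|_F$ is an isometry for some Euclidean norm on $F$. Let $F_R$ be the centred ball of radius $R$ for this norm, and put
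\[
\phi_R(z)=\frac1{|F_R|}\int_{F_R}\big(\phi(z+y)-\phi(y)\big)\,dy .
\]
The functions $\phi_R$ are even, uniformly Lipschitz, and zero at the origin. Since $T$ preserves $F_R$ and its measure,
\[
(\phi_R\circ T-\phi_R)(z)=\frac1{|F_R|}\int_{F_R}(\phi\circ T-\phi)(z+y)\,dy .
\]
By Jensen's inequality and Fubini's theorem, $\phi_R$ is admissible. Along some sequence $R\to\infty$, the $\phi_R$ converge locally uniformly to an even Lipschitz function $\psi$ with $\psi(0)=0$. It is admissible by Fatou's lemma.

For fixed $z\in E$ and $y_0\in F$,
\[
\phi_R(z+y_0)-\phi_R(y_0)=\frac1{|F_R|}\int_{y_0+F_R}\big(\phi(z+y)-\phi(y)\big)\,dy=\phi_R(z)+o(1),
\]
because the integrand is bounded and $|(y_0+F_R)\mathbin{\triangle}F_R|=o(|F_R|)$. Thus $\psi(z+y_0)=\psi(z)+\psi(y_0)$. Taking $z=-y_0$ and using evenness gives $\psi(y_0)=0$. So $\psi$ descends to a Lipschitz function on $E/F$. It is admissible for the map induced by $T$ and the class of $v$, which contradicts the induction hypothesis.
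\end{proof}

In the other direction, decay is needed only away from a subspace without obstructions.

\begin{lemma}\label{lem:slab}
Let $E\subseteq\R^{2d}$ be a subspace containing no obstruction. If $w(z)\lesssim(1+\dist(z,E))^{-\gamma}$ for some $\gamma>2d/\theta$, then $\|w\|_{X_1\to X_2}<\infty$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $E^\perp$. We claim that, for a sufficiently large integer $n$, no $\delta\in n\Lambda\setminus\{0\}$ with $|P\delta|\le\sqrt{2d}$ is an obstruction.

Let $V$ be the smallest of the spaces $L_0,L_1,L_2,\R^{2d}$ that contains $\delta$. The kernel of $P|_V$ is $V\cap E$. Hence there is $v\in V\cap E$ with $|v-\delta|\le K$, where $K$ is independent of $n$ and $\delta$. On the other hand, $\{0\}$, $L_1$ and $L_2$ are coordinate subspaces for $\Lambda$. If $\delta$ lies outside one of them, its distance from that subspace is $\gtrsim n$. For large $n$ it follows that $v\ne0$, and that $v\in L_\nu$ exactly when $\delta\in L_\nu$. Since $v$ is not an obstruction, neither is $\delta$.

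Partition $E^\perp$ into unit cubes $Q_\alpha$, $\alpha\in\Z^{\dim E^\perp}$, using orthonormal coordinates. Split each set $\Lambda\cap P^{-1}(Q_\alpha)$ into its $n^{2d}$ residue classes modulo $n\Lambda$. By the claim, Lemma~\ref{lem:free} applies to every piece. Therefore
\[
\|w\|_{X_1\to X_2}^\theta\lesssim n^{2d}\sum_\alpha(1+|\alpha|)^{-\gamma\theta}<\infty .\qedhere
\]
\end{proof}

The weight constructed next decreases along the orbits of $S$. This is the idea behind the escape functions of hyperbolic dynamics; see for instance \cite{FT}. By Theorem~\ref{thm:slow}, escape functions of polynomial size do not suffice here.

\begin{proof}[Proof of Theorem~\ref{thm:some}]
The implication (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Convolve $\log m$ with a smooth, compactly supported probability density. By \eqref{eq:moderate}, the result $\phi_0$ has bounded gradient and differs from $\log m$ by a bounded function. If $v\in E^c$ were an obstruction, \eqref{eq:line} would contradict Lemma~\ref{lem:centre} for $E=E^c$, $T=S|_{E^c}$ and $\phi=r\phi_0|_{E^c}$.

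(c)$\Rightarrow$(b). Write $\R^{2d}=E^-\oplus E^c\oplus E^+$ and $z=z_-+z_c+z_+$, where $E^-$ and $E^+$ belong to the eigenvalues of modulus less than and greater than one. There are norms $|\cdot|_\pm$ on $E^\pm$ and a number $\beta>1$ with
\[
|Sz_-|_-\le\beta^{-1}|z_-|_-,\qquad|Sz_+|_+\ge\beta|z_+|_+ .
\]
The function $\chi(\tau)=\log^2(e+\tau)$ is increasing and Lipschitz on $[0,\infty)$. For $\kappa>0$, the weight
\[
m(z)=\exp\big(\kappa\,\chi(|z_-|_-)-\kappa\,\chi(|z_+|_+)\big)
\]
is therefore moderate. It is even and has the growth required in (b). Both $\chi(\beta\tau)-\chi(\tau)$ and $\chi(\tau)-\chi(\tau/\beta)$ equal $2\log\beta\cdot\log(e+\tau)+O(1)$. Hence
\[
w(z)\lesssim\big((e+|z_-|_-)(e+|z_+|_+)\big)^{-2\kappa\log\beta}\lesssim\big(1+\dist(z,E^c)\big)^{-2\kappa\log\beta}.
\]
For $\kappa>d/(\theta\log\beta)$, Lemma~\ref{lem:slab} and Proposition~\ref{prop:reduction} give (b).

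Finally, let $p_1=p_2=p$ and $q_1=q_2=q$. The set of obstructions is $L_1\setminus L_2$ if $p>q$, and $L_2\setminus L_1$ if $p<q$. So (c) is one of the two inclusions between $E^c\cap L_1$ and $E^c\cap L_2=S^{-1}(E^c\cap L_1)$. These spaces have the same dimension, so either inclusion means that they are equal.
\end{proof}

\subsection{Examples}
In these examples $p_1=p_2=p$, $q_1=q_2=q$ and $\frac1r=|\frac1p-\frac1q|$.

\begin{example}
Let $m=(1+\dist(\cdot,V))^\sigma$, with a subspace $V$ and $\sigma\ne0$. Then $m\circ S\asymp(1+\dist(\cdot,S^{-1}V))^\sigma$. The relation $m\circ S\lesssim m$ forces an inclusion between $V$ and $S^{-1}V$, so it holds exactly when $SV=V$. Theorem~\ref{thm:slow} now settles the cases left open in \cite[Example 4.2]{FS}. For $m=(1+|\omega|)^\sigma$, the operator $\hS$ is bounded on $\M^{p,q}_m$ if and only if $C=0$. For $m=(1+|x|)^\sigma$, it is bounded if and only if $B=0$ and either $p=q$ or $C=0$.
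\end{example}

\begin{example}
The condition $m\circ S\lesssim m$ is strictly weaker than $m\circ S\asymp m$, even for the weights admitted in \cite{FS}. Take $d=1$, $S=\operatorname{diag}(2,\frac12)$ and $m(x,\omega)=1+(|\omega|-|x|)_+$. Then $m\circ S\le m$, but $m/(m\circ S)$ is unbounded on the line $\omega=4x$. So $\hS$ is bounded on every $\M^{p,q}_m$, while $\hS^{-1}$ is not. Unlike in the unweighted case, a bounded metaplectic operator need not be an automorphism.
\end{example}

\begin{example}
Let $d=1$, $p\ne q$ and $C\ne0$. Then $E^c=\{0\}$ if $|\operatorname{tr}S|>2$, and $E^c=\R^2$ otherwise. By Theorem~\ref{thm:some}, $\hS$ is bounded on some $\M^{p,q}_m$ if and only if $|\operatorname{tr}S|>2$. By Theorem~\ref{thm:slow}, every such weight satisfies $\sup_{\B_R}|\log m|\gtrsim\log^2R$ for large $R$. The Fourier transform and the nontrivial chirp multiplications are unbounded for every moderate weight.
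\end{example}

\begin{example}
Two different power weights can achieve what a single one cannot. Let $p\ne q$ and $k=\rank C\ge1$. For $m_\nu=(1+|z|)^{\sigma_\nu}$, Corollary~\ref{cor:equal} shows that $\hS:\M^{p,q}_{m_1}\to\M^{p,q}_{m_2}$ is bounded if and only if $\sigma_1-\sigma_2>k/r$. For $m_\nu=(1+|\omega|)^{\sigma_\nu}$ we have $w\asymp(1+|i|+|l|)^{\sigma_2}(1+|j|+|l|)^{-\sigma_1}$, and the condition is
\[
\sigma_1\ge0,\ \ \sigma_2<-k/r\quad\text{if }p>q,\qquad\qquad
\sigma_1>k/r,\ \ \sigma_2\le0\quad\text{if }p<q .
\]
For metaplectic operators, the threshold $d/r$ in the sufficient conditions of \cite{CN} is thus replaced by the exact value $(\rank C)/r$.
\end{example}

\section*{Concluding remarks}

In the ranges (II)--(IV), the criterion of Theorem~\ref{thm:two} involves an extremal problem for matrices. Restricting to moderate weights does not make that problem easier. Indeed, let $W\ne0$ be any bounded nonnegative matrix on $\Z^d\times\Z^d$. The weight $w(z)=\sup_\lambda W(\lambda)e^{-|z-\lambda|}$ is moderate, and on $\Z^{2d}$ it satisfies $W\le w\le\sum_\lambda e^{-|\lambda|}W(\cdot-\lambda)$. So the norm of the Fourier transform from $\M^{p_1,q_1}_{1/w}$ to $\M^{p_2,q_2}$ is comparable to $N(W)$. In range (II), for example, any criterion must decide whether an arbitrary nonnegative matrix is bounded from $\ell^{r_1}$ to $\ell^{r_2}$.

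We have not tracked the dependence of the constants on $S$. Theorems~\ref{thm:slow} and~\ref{thm:some} identify $\log^2|z|$ as the exact order of $\log m$ at which compensation becomes possible, but they do not determine the smallest constant in front of it.

\appendix
\section{Calculation for Equations \eqref{eq:gibbs} and \eqref{eq:entropy}}\label{app}

For a nonzero vector $c\ge0$ on a finite set, Jensen's inequality gives the Gibbs formula
\[
\log\|c\|_{\ell^p}=\max_\mu\big(\langle\mu,\log c\rangle+\tfrac1pH(\mu)\big).
\]
The maximum is attained at $\mu=c^p/\|c\|_{\ell^p}^p$, or at a point mass if $p=\infty$. Apply this first to the vector of column norms of a matrix $c$, and then within each nonzero column. Writing $\mu(i,j)=\mu_J(j)\mu(i|j)$ and using
\[
\sum_j\mu_J(j)H(\mu(\cdot|j))=H(\mu)-H(\mu_J),
\]
we obtain \eqref{eq:gibbs}. The same formula holds with $I$ and $J$ interchanged.

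Now let $W>0$ and $c\ge0$, $c\ne0$. Take a distribution $\mu$ that attains the maximum in the formula for $\|Wc\|_{Y_2}$, and use it as a competitor in the formula for $\|c\|_{Y_1}$. This gives
\[
\log\|Wc\|_{Y_2}=\langle\mu,\log W\rangle+\langle\mu,\log c\rangle+\Phi^I_{p_2,q_2}(\mu)\le\Psi(\mu)+\log\|c\|_{Y_1}.
\]
Hence $\log N(W)\le\max\Psi$. Conversely, given $\mu$, put $c(i,j)=\mu(i|j)^{1/p_1}\mu_J(j)^{1/q_1}$ on $\supp\mu$ and $c=0$ elsewhere. Then $\|c\|_{Y_1}=1$ and $\langle\mu,\log c\rangle=-\Phi^J_{p_1,q_1}(\mu)$. Therefore
\[
\Psi(\mu)\le\log\|Wc\|_{Y_2}\le\log N(W\one_{\supp\mu})\le\log N(W),
\]
which proves \eqref{eq:entropy}.

\end{document}
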